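# Pseudoholomorphic quilts and clean composition of Lagrangian correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrheim and Woodward proved that quilt invariants are unchanged under transverse, embedded composition of monotone Lagrangian correspondences. We treat clean compositions, where the fibre product is a bundle over the composed correspondence with an arbitrary closed fibre. We show that the algebraic composition is an iterated cone of copies of the geometric composition, carrying the cohomology local systems of the fibres. This gives a Leray spectral sequence for quilted Floer cohomology and for quilt invariants, and a Leray–Hirsch theorem.

## 1. Introduction

### 1.1 Previous results

Let $L_{01}\subset M_0^-\times M_1$ and $L_{12}\subset M_1^-\times M_2$ be Lagrangian correspondences. Put
$$Z=L_{01}\times_{M_1}L_{12},\qquad \pi:Z\to M_0^-\times M_2,\qquad L_{02}=\pi(Z).$$
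Wehrheim and Woodward associate a map $\Phi_{\underline S}$ of Floer cohomologies to each monotonically labelled quilted surface $\underline S$. Their composition theorem [WW1, Theorem 5.1], which builds on [WW2, WW3], assumes that $Z$ is cut out transversely and that $\pi$ is an embedding. It says that a strip between seams $L_{01},L_{12}$ can be replaced by one seam $L_{02}$ without changing $\Phi_{\underline S}$.

Lekili–Lipyanskiy [LL] gave another proof of the isomorphism of Floer cohomologies, and Ma'u–Wehrheim–Woodward [MWW] lifted it to $A_\infty$-functors. Fukaya [Fu] removed monotonicity and allowed $\pi$ to be an immersion, using bounding cochains. All these theorems assume transversality.

The classical calculus of canonical relations [GS] asks only that $Z$ be cut out *cleanly*, so that $\pi$ may have fibres of positive dimension. This happens, for example, when a symplectic reduction is composed with its transpose. One can perturb to a transverse composition, but that replaces $L_{02}$ by an immersed Lagrangian with an implicitly defined bounding cochain.

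Descriptions in terms of $L_{02}$ itself are known in special cases:

* When $M_0$ and $M_2$ are points, one has the results of Poźniak [Po] and Oh [Oh2] on clean intersections.
* For a coisotropic submanifold fibred by spheres $S^d$, Perutz [Pe] proved a Gysin sequence for fixed point Floer homology when the minimal Maslov number is at least $d+1$. Biran–Khanevsky [BK] proved a Lagrangian version for circle bundles. Categorical and quilted generalizations were conjectured in [Pe, §1.4] and [WW2, §6].

Related but different results are the spectral sequence for symplectic fibrations in [Sc] and the equivariant theory in [LLL].

### 1.2 Results

Let $\Bbbk=\mathbb F_2$, and let $\Lambda$ be the Novikov field over $\Bbbk$, with variable $T$. Floer cohomology has coefficients in $\Lambda$. Local systems have finite rank over $\Bbbk$. Symplectic manifolds are closed and connected.

Fix $\tau\ge0$. A Lagrangian is *admissible* if it is closed, connected and orientable, and $2\omega=\tau\,\mathrm{Mas}$ on discs. For a local system $E$ on an admissible $L$, let $w(L,E)$ be the sum of the holonomies along the Maslov index 2 holomorphic discs through a point. It is a parallel endomorphism of $E$. For trivial $E$ of rank one we write $w(L)\in\Bbbk$.

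Let $L_{01},L_{12}$ be admissible. Put
$$M=M_0^-\times M_2,\quad N=M_1^-\times M_1,\quad P=\Delta_{M_1}\subset N,\quad R=L_{01}\times L_{12}\subset N^-\times M .$$
We assume $\dim M>0$ and the following.

**(C)** The intersection $Z=R\cap(P\times M)$ is clean and connected. Its image $L_{02}$ is an embedded orientable Lagrangian.

**(H)** We have $2\omega(u)=\tau\,\mathrm{Mas}(u)$ for every annulus $u:S^1\times[0,1]\to N^-\times M$ with boundary circles on $P\times L_{02}$ and $R$ that maps $\{1\}\times[0,1]$ to a point of $Z$.

Condition (H) follows from the monotonicity assumed in [WW1, Theorem 5.1]; see Lemma 2.1. Let $\nu\in\{2,4,\dots,\infty\}$ be the least Maslov index of such an annulus of positive area.

By (C) and linear symplectic reduction, $\pi:Z\to L_{02}$ is a proper submersion, hence a fibre bundle. Let $F$ be its fibre, possibly disconnected, and let $d=\dim F$. Let $\mathcal H^k$ be the local system on $L_{02}$ with stalks $H^k(F_b;\Bbbk)$, and put $\mathcal H=\bigoplus_k\mathcal H^k$.

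**Theorem A.** *Assume (C) and (H), and put $\lambda=w(L_{01})+w(L_{12})$.*

1. *For every $k$, $w(L_{02},\mathcal H^k)=\lambda\cdot\mathrm{id}$.*
2. *In the derived extended Fukaya category, the sequence $(L_{01},L_{12})$ is isomorphic to a twisted complex*
$$\mathbf C=\Big(\bigoplus_{k=0}^d\,(L_{02},\mathcal H^k),\ \delta\Big)$$
*whose differential strictly decreases $k$.*
3. *Suppose that $\nu\ge d+2$, and that for each $k$ some class in $H^k(Z;\pi^*(\mathcal H^k)^\vee)$ restricts on a fibre to the identity of $H^k(F)$. Then $(L_{01},L_{12})\cong(L_{02},\mathcal H)$.*

The classes in (3) exist if $H^*(Z)\to H^*(F)$ is onto. Both hypotheses of (3) are automatic when $\pi$ is a covering.

Now let $\underline S$ be a quilted surface with admissible labels. Suppose it contains a strip labelled $M_1$ between seams $L_{01},L_{12}$. Let $\underline S'(E)$ be obtained by replacing this strip with a seam labelled $(L_{02},E)$. We assume that the numbers $w$ sum to zero in each cyclic sequence considered, so that its Floer cohomology is defined. This is automatic if all minimal Maslov numbers are at least 3.

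**Theorem B.** *Assume (C) and (H).*

1. *For every cyclic sequence containing $(L_{01},L_{12})$ there is a spectral sequence*
$$\mathrm E_1^k=HF(\dots,(L_{02},\mathcal H^k),\dots)\ \Longrightarrow\ HF(\dots,L_{01},L_{12},\dots),\qquad d_r:\mathrm E_r^k\to \mathrm E_r^{k-r}.$$
2. *Suppose the strip runs from an incoming to an outgoing quilted end. Then $\Phi_{\underline S}$ is the abutment of a morphism of these spectral sequences, tensored with the Floer cohomologies of the other ends. On $\mathrm E_1^k$ this morphism is $\Phi_{\underline S'(\mathcal H^k)}$.*
3. *Under the hypotheses of Theorem A(3), and for any position of the strip, there are isomorphisms $\Psi_e$ between the Floer cohomologies at corresponding ends such that*
$$\Phi_{\underline S'(\mathcal H)}\circ\bigotimes_{e\ \mathrm{incoming}}\Psi_e=\bigotimes_{e\ \mathrm{outgoing}}\Psi_e\circ\Phi_{\underline S}.$$

When $F$ is a point, B(3) is the statement of [WW1, Theorem 5.1] for closed manifolds and connected Lagrangians, over $\Lambda$. What is new is that $F$ is arbitrary: neither transversality nor injectivity is required. Moreover, A(1), A(2), B(1) and B(2) need no lower bound on Maslov numbers in terms of $d$. Section 8 specializes to sphere bundles and obtains the Gysin triangle at the level of correspondences.

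We work only in the monotone setting and in characteristic 2. Thus our results do not contain Fukaya's non-monotone theorem for transverse compositions.

### 1.3 Method

We attach a "stalk" to each transverse intersection of a test object with $L_{02}$, and show that its cohomological rank is independent of the test object. We then kill the stalks of $(L_{01},L_{12})$ one degree at a time.

Several ideas are borrowed. Junctions of three seams and arguments with lowest-energy terms come from [LL, Pe, Fu]. Solving for a cocycle order by order, and deducing an identity of disc potentials, parallels [Fu, LLL]. Filtering by a Morse pushoff and building an object from local systems follows the work on cotangent bundles in [FSS, Ab, Kr]. Step 1 of Proposition 4.2 is a form of barcode stability; compare [KS].

## 2. Background

From now on $B=L_{02}$.

**Lemma 2.1.** *Assume (C). Condition (H) implies that $B$ is admissible. It holds if $(L_{01},L_{12})$ occurs in a cyclic sequence that is monotone in the sense of [WW2]. It also holds if $\pi_1(L_{01})$ and $\pi_1(L_{12})$ have torsion image in the ambient fundamental groups.*

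*Proof.* For the first claim, attach a disc on $B$ to a constant annulus.

The Lagrangians $R$ and $P\times B$ meet cleanly along $Z$. After reduction by $TZ$, their tangent bundles along $Z$ are transverse, hence homotopic. So an annulus of constant paths along a loop in $Z$ has zero area and zero Maslov index.

The image of $\pi_1(Z)$ has finite index in $\pi_1(B)$. Passing to a multiple of $u$ and concatenating with an annulus of the kind just described, we may therefore assume that its boundary loop in $B$ is constant. In the first case $u$ now extends, by paths independent of the $S^1$-variable, to a quilted torus for the monotone sequence. In the second case a multiple of $u$ splits into discs on $R$ and $P$ and a sphere in $M$. ∎

An *object* $\mathbf K$ consists of a symplectic manifold $N_K$, admissible Lagrangians $P_K\subset N_K$ and $R_K\subset N_K^-\times M$, and a local system $E_K$ on $R_K$. Put
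$$w(\mathbf K)=w(P_K)\,\mathrm{id}+w(R_K,E_K).$$
Lagrangians in $M$ with local systems are the case $N_K=\mathrm{pt}$.

A sequence of correspondences from $M_0$ to $M_2$ defines an object. Here $R_K$ is the product of the correspondences, and $P_K$ is the product of the diagonals of the intermediate manifolds. The empty sequence is represented by the diagonal of $M_0=M_2$. Folding identifies the Floer cohomologies and products below with those of [WW4]. In particular, $(L_{01},L_{12})$ is the object $\mathbf L=(N,P,R)$. Since $w$ is additive on products and vanishes on diagonals, $w(\mathbf L)=\lambda$.

A *polygon* with labels $(\mathbf K_0,\dots,\mathbf K_n)$ has a central disc, with $n$ inputs and one output, mapping to $M$. A strip of width 1 is sewn to its $i$-th side. This strip maps to $N_{K_i}$, with seam condition $R_{K_i}$ and outer boundary condition $P_{K_i}$.

Ends and necks fold to ordinary strips in a product, and we allow non-split perturbation data there. Thus $CF(\mathbf K,\mathbf K')$ is the ordinary Floer complex of $(R_K\times P_{K'},\,P_K\times R_{K'})$.

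The operation $\mu^n$ counts rigid polygons, weighted by holonomy and by $T^{\mathcal E(u)}$. Here $\mathcal E(u)$ is the topological energy, that is, the area plus the usual Hamiltonian boundary terms. Perturbation data are chosen independently of the local systems. We use the following standard facts.

**(F1)** Regular consistent perturbation data are dense. For such data the $A_\infty$-relations with at least two inputs hold, and
$$\mu^1\mu^1x=T^\tau\big(w(\mathbf K')\,x+x\,w(\mathbf K)\big).$$

**(F2)** $\mathcal E(u)$ differs from the nonnegative geometric energy by the integral of the curvature of the perturbation. If a seam condition moves by a Hamiltonian isotopy, there is a further term bounded by the size of its Hamiltonian.

**(F3)** A Hamiltonian isotopy from $R_{K'}$ to $R_K$ gives cocycles $c\in CF(\mathbf K',\mathbf K)$ and $c'\in CF(\mathbf K,\mathbf K')$. These and the unit $\mathbf 1$ satisfy
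$$\mu^2(c,c')=\mathbf 1+\mu^1h_0,\qquad \mu^2(x,\mathbf 1)=x+\mu^1hx+h\mu^1x,$$
as well as the symmetric identities. The elements $c,c',\mathbf 1$ count quilted discs with one end. The cochain $h_0$ and the operator $h$ count solutions in one-parameter families.

**(F4)** Quilt invariants depend only on the labelled combinatorial type, and gluing of ends corresponds to composition.

See [WW1, Theorems 3.9, 3.13, 4.1, 4.2], [MWW, Theorems 1.3–1.5] and [Se, §§8–9]. The Novikov weights replace the energy–index relation used in the first two sources.

Those two sources also restrict discs of Maslov index 2. Since a bubble lowers the index by at least 2, it cannot occur in regular moduli spaces of dimension at most 1, except on a constant Floer strip. That exception concerns an ordinary pair of Lagrangians and gives the formula in (F1); see [Oh1, RS], and [Ko] for local systems of higher rank.

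The objects with $w(\mathbf K)=\lambda\,\mathrm{id}$ form a cohomologically unital $A_\infty$-category $\mathcal F_\lambda$, which we regard as ungraded. It is independent of the data up to quasi-equivalence, so we may choose the data conveniently. Theorem A refers to twisted complexes over $\mathcal F_\lambda$.

## 3. Solutions of small energy

Call $\mathbf L$ and the objects $(B,E)$ *basic*. Our estimates involve only polygons with at most $d+5$ inputs and the surfaces in (F3). These are built from compact families of thick pieces joined by standard strips.

Fix reference almost complex structures. We take the data on these surfaces to be $\eta$-close in $C^\infty$ to the reference structures and zero Hamiltonians. The symbol $o(1)$ denotes a quantity tending to zero with $\eta$, all other choices being fixed. By (F2), every polygon has $\mathcal E\ge-o(1)$.

**Lemma 3.1.** *For every $\rho>0$ there is $\hbar>0$ such that, for small $\eta$, every solution with $\mathcal E(u)<\hbar$ satisfies $|du|<\rho$ everywhere. This is uniform over compact families of labels and almost complex structures, and persists under $C^\infty$-small motions of the seam conditions.*

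*Proof.* Otherwise there are solutions whose perturbations and geometric energies tend to zero, with $|du|\ge\rho$ at some point. The surfaces have bounded geometry. After folding, the solutions near these points are ordinary perturbed holomorphic curves, possibly with Lagrangian boundary. Their energy is too small for bubbling. So a subsequence converges to a nonconstant holomorphic map of zero energy, which is impossible. ∎

Fix Weinstein neighbourhoods $U_B\subset M$ of $B$ and $U_P\subset N$ of $P$. Fix a tubular neighbourhood $U_Z$ of $Z$ in $R$, contained in $U_P\times U_B$.

Choose a self-indexing Morse function $f$ on $B$ with exactly one local minimum $p$. Let $B_\epsilon\subset U_B$ be the graph of $\pm\epsilon\,df$. The sign is chosen so that $CF(B_\epsilon,B)$ is modelled on the Morse cochain complex of $\epsilon f$.

Consider solutions whose labels are basic or supported on $B_\epsilon$, including those in (F3) for the isotopy between $B_\epsilon$ and $B$. Call such a solution *local* if its central patch lies in $U_B$, its $\mathbf L$-strips lie in $U_P$, and its $\mathbf L$-seams lie in $U_Z$.

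**Lemma 3.2.** *There is $\hbar_0>0$ such that the following hold for small $\epsilon$ and $\eta$.*

1. *A solution is local if and only if $\mathcal E(u)<\hbar_0$. In that case $\mathcal E(u)=O(\epsilon)+o(1)$.*
2. *Generators have actions $\mathcal A(x)\in\mathbb R$ and degrees $|x|\in\mathbb Z$ such that a local polygon with inputs $x_i$ and output $y$ satisfies*
$$\mathcal E(u)=\mathcal A(y)-\sum\mathcal A(x_i),\qquad \operatorname{ind}u=|y|-\sum|x_i|.\tag{1}$$
*Here $\operatorname{ind}$ is the index on a fixed domain.*
3. *Generators between basic objects have action $o(1)$. For basic $X$, each generator of $CF(B_\epsilon,X)$ lies over a point near some $q\in\operatorname{Crit}f$ and has action $\epsilon f(q)+o(1)$.*

*Proof.* Suppose $|du|<\rho$ with $\rho$ small. A point of an $\mathbf L$-seam lies in $R$ and within $\rho$ of $P\times M$, hence near $Z$. So every side of the central patch maps near $B$. Every point of that patch is at bounded distance from a side, so $u$ is local. Lemma 3.1 now provides $\hbar_0$.

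Let $\theta_B,\theta_P$ be the Liouville forms on $U_B,U_P$. The form $\theta_B-\theta_P$ is closed on $U_Z$ and vanishes on $Z$, so it has a primitive vanishing on $Z$. On $B$ and $B_\epsilon$, the form $\theta_B$ has primitives $0$ and $\pm\epsilon f$. Stokes' theorem gives all the statements about energies and actions.

The two cotangent neighbourhoods have canonical gradings, in which $B$, $B_\epsilon$ and $P$ are graded. By the proof of Lemma 2.1, the Maslov class of $R$ vanishes on $Z$, hence on $U_Z$. The index formula for graded quilts [WW1, Remark 3.12] gives the second formula in (1). The constant contribution of a strip with two incoming ends is absorbed into the degree of one of its inputs. ∎

We take $\hbar_0<\tau$ if $\tau>0$. If $\tau=0$, all the $w$ vanish.

Write $CF_0$, $\mu_0^n$ and $c_0$ for the graded $\Bbbk$-complexes and operations that count only local solutions, without Novikov weights. Because of the energy gap, we can take the low-energy parts of (F1) and (F3). The $\mu_0^n$ therefore satisfy the $A_\infty$-relations in our range, including $\mu^1_0\mu^1_0=0$. Also, $c_0$ is a degree zero isomorphism from $(B_\epsilon,E)$ to $(B,E)$ for these operations.

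Rescale each generator $x$ between basic objects to $T^{\mathcal A(x)}x$.

**Lemma 3.3.** *For labels $((B,E_0),\dots,(B,E_{n-1}),X)$ with $X$ basic,*
$$\mu^n=\sum_{r\ge0}T^{r\tau}\mu^n_r .$$
*Here $\mu_r^n$ is defined over $\Bbbk$, has degree $2-n-2r$, and vanishes for $0<2r<\nu$.*

*Proof.* Let $u$ be a rigid polygon, so that $\operatorname{ind}u=2-n$. Since $B$ and $Z$ are connected, there is a continuous local polygon $u_0$ with the same ends. It satisfies (1).

Contract the short chords at the $(B,B)$-ends into $B$, and glue $u$ to the reverse of $u_0$ at the remaining ends. If $X=\mathbf L$, folding gives an annulus as in (H). Otherwise we obtain a disc class on $B$. In both cases
$$\mathcal E(u)-\mathcal E(u_0)=r\tau,\qquad \operatorname{ind}u-\operatorname{ind}u_0=2r$$
for an integer $r$. If $u$ is not local, the first difference is positive, and so $2r\ge\nu$. ∎

A *homogeneous complex* is a one-sided twisted complex $Q=(X_1,\dots,X_l;\delta)$ with these properties:

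* $l\le d+2$, and the $X_i$ are basic objects with formal degree shifts;
* arrows increase the index $i$, and only $X_l$ may be $\mathbf L$;
* $\delta=\sum_{r\ge0}T^{r\tau}\delta_r$, with $\delta_r$ defined over $\Bbbk$ and of degree $1-2r$.

If $\tau=0$, only $r=0$ is allowed. We write $D$ for the twisted differential on $CF(\mathbf K,Q)$. By (F1) and the Maurer–Cartan equation, $D^2$ acts on each summand as $\mu^1\mu^1$. Products with $Q$ are always understood with all insertions of $\delta$.

## 4. Stalks

Fix a small $\epsilon$ and put $B'=B_\epsilon$. A further smallness condition on $\epsilon$, independent of this section, appears in Proposition 5.1. The number $\eta$ is always chosen last.

Call $\mathbf K$ a *test object* if $R_K$ is transverse to $P_K\times B$ and the finite set
$$I(\mathbf K)=R_K\cap(P_K\times B)$$
projects injectively to $B$. For example, $(B',E)$ is a test object with $I=\operatorname{Crit}f$. Since $\dim B>0$, every object becomes a test object after a Hamiltonian isotopy of $R_K$.

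For basic $X$ and small $\eta$, each generator of $CF(\mathbf K,X)$ lies over a point near a unique $x\in I(\mathbf K)$. We say that it lies *at $x$*.

**Lemma 4.1.** *Let $\mathbf K_s$, $s\in[0,1]$, be a smooth family of test objects. There is $\hbar\in(0,\hbar_0)$ such that the following hold for small $\eta$, basic $X_i$ and $n\ge1$.*

1. *A polygon with labels $(\mathbf K_s,X_1,\dots,X_n)$ and $\mathcal E<\hbar$ has $\mathcal E=o(1)$. Its $\mathbf K_s$-seam and $\mathbf K_s$-strip stay $o(1)$-close to one point of $I(\mathbf K_s)$. The energy formula in (1) holds for it, with actions of size $o(1)$.*
2. *If $|s-s'|$ is small, a polygon with labels $(\mathbf K_{s'},\mathbf K_s,X_1,\dots,X_n)$ and $\mathcal E<\hbar$ has its $(\mathbf K_s,X_1)$-input and its output at corresponding points of $I(\mathbf K_s)$ and $I(\mathbf K_{s'})$.*

*Proof.* By Lemma 3.1 we may assume that $|du|$ is small. As before, the basic sides then map near $B$.

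In case 2, remove the end between the two test sides. Each thick piece meets at least three sides, and each remaining end or neck has a basic side. So every remaining point of the central patch is at bounded distance from a basic side, and maps near $B$.

It follows that each remaining point of a test seam is near $I(\mathbf K_s)$ or $I(\mathbf K_{s'})$. By connectedness, each test seam stays near a single such point. In case 2, the two points have nearby projections to $B$, as one sees by crossing the mouth of the removed end. Injectivity of the projection proves claim 2.

In case 1, apply Stokes' theorem as in Lemma 3.2, using on $R_{K_s}$ the local primitive that vanishes at the point in question. This gives the energy formula and $\mathcal E=o(1)$. A second application of Lemma 3.1 gives the $o(1)$-closeness. ∎

Rescale generators by these actions. For a homogeneous complex $Q$ we obtain
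$$CF(\mathbf K,Q)=\bigoplus_{x\in I(\mathbf K)}S_x(\mathbf K,Q)\otimes_\Bbbk\Lambda,\qquad D=\partial+D_+ .\tag{2}$$
Here $\partial$ is defined over $\Bbbk$ and preserves each $S_x$, while the entries of $D_+$ have valuation at least $\hbar/2$. The formula for $D^2$ gives $\partial^2=0$. We call $(S_x(\mathbf K,Q),\partial)$ the *stalk* at $x$, and abbreviate $S_q(Q)=S_q(B',Q)$.

**Proposition 4.2.** *Given finitely many test objects, there are regular data with $\eta$ arbitrarily small such that*
$$\dim HS_x(\mathbf K,Q)=\operatorname{rk}E_K\cdot\dim HS_p(Q)$$
*for each of these objects $\mathbf K$, each $x\in I(\mathbf K)$, and every homogeneous complex $Q$.*

*Proof.* By Lemma 4.1(1), $E_K$ enters the stalk only through its fibre at $x$. We may therefore take it trivial of rank one.

*Step 1: invariance along a Hamiltonian isotopy of test objects.* Let $\hbar$ be given by Lemma 4.1 for the whole family. Let $\mathbf K,\mathbf K'$ be members whose parameters differ by at most $\zeta$, where $\zeta\ll\hbar$. Take $\eta$ so small that all $o(1)$ terms are below $\zeta$.

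Call an operator *bounded* if its entries have valuation at least $-C\zeta$. Write $\equiv$ for equality modulo operators of valuation at least $\hbar/2-C\zeta$. The constants $C$ depend only on $d$ and the family. By (F2), all operators below are bounded.

Put $a=\mu^2(\cdot,c)$ and $b=\mu^2(\cdot,c')$. These commute with $D$. By (F1) and (F3),
$$ba=\mu^2(\cdot,\mathbf 1)+Dh_1+h_1D,\qquad h_1=\mu^3(\cdot,c,c')+\mu^2(\cdot,h_0).$$
Let $h$ be the direct sum, over the terms of $Q$, of the unit homotopies in (F3). Then
$$\Upsilon=\mu^2(\cdot,\mathbf 1)+Dh+hD$$
is triangular with identity diagonal blocks. As there are at most $d+2$ blocks, $\Upsilon^{-1}$ is bounded. Moreover $[D,\Upsilon]=[D^2,h]\equiv0$ and $D\equiv\partial$.

Thus $a$ and $b'=\Upsilon^{-1}b$ commute with $\partial$ modulo $\equiv$, and
$$b'a\equiv1+\partial h_2+h_2\partial$$
for a bounded $h_2$. Compose with $\Bbbk$-linear homotopy equivalences between each stalk and its cohomology. This gives bounded maps $\bar a,\bar b$ between $\bigoplus_x HS_x(\mathbf K,Q)\otimes\Lambda$ and $\bigoplus_{x'}HS_{x'}(\mathbf K',Q)\otimes\Lambda$, with $\bar b\bar a\equiv1$.

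By Lemma 4.1(2), $\bar a\equiv\bar a_{\rm diag}$, where $\bar a_{\rm diag}$ keeps only the blocks joining corresponding points $x,x'$. For small $\zeta$, the operator $\bar b\bar a_{\rm diag}$ is the identity plus terms of positive valuation. Hence $\bar a_{\rm diag}$ is injective, and
$$\dim HS_x(\mathbf K,Q)\le\dim HS_{x'}(\mathbf K',Q).$$
Symmetry gives equality. Subdividing the isotopy proves invariance, for all sufficiently small regular data.

*Step 2: a standard position.* Let $v\in P_K$ be the first component of $x$. A Hamiltonian isotopy of $M$ preserving $B$ moves $x$ to $(v,p)$.

Choose a Lagrangian germ $R'\subset N_K$ transverse to $P_K$ at $v$. Choose Darboux coordinates $(z,\xi)$ at $(v,p)$ with
$$P_K\times B=\{\xi=0\},\qquad R'\times B'=\{z=0\}.$$
By transversality, $R_K$ is locally $\{z=d\gamma(\xi)\}$, where $\gamma(0)=0$ and $d\gamma(0)=0$. The flow of a cutoff of $\pm\gamma(\xi)$ fixes $P_K\times B$ pointwise, and near the origin its time-one map is $(z,\xi)\mapsto(z-d\gamma(\xi),\xi)$.

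We have thus moved $\mathbf K$ through test objects to an object $\mathbf K_1$ with $R_{K_1}=R'\times B'$ near $(v,p)$. We add $\mathbf K_1$, and the finitely many intermediate objects needed in Step 1, as separate objects of the category.

*Step 3: comparison with $B'$.* On polygons labelled $(\mathbf K_1,X_1,\dots,X_n)$, copy the data for $(B',X_1,\dots,X_n)$, and use unperturbed data on the $N_K$-strip.

By Lemma 4.1(1), a low-energy solution at $(v,p)$ splits into two independent parts. One is a low-energy solution for $B'$ at $p$. The other is a holomorphic strip near $v$, with boundary on $P_K$ and $R'$ and both ends at $v$. This strip has zero area, so it is constant, and it is regular of index zero. Hence
$$S_{(v,p)}(\mathbf K_1,Q)=S_p(Q).$$

These low-energy moduli spaces are regular, and compact in dimension zero. Their counts are unchanged by a sufficiently small perturbation of the data for $\mathbf K_1$ that makes the remaining moduli spaces regular. Together with Step 1, this proves the proposition. ∎

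## 5. A Morse-theoretic calculation

Put $C(E,Q)=CF_0((B',E),Q)$. Since $c_0$ is an isomorphism, induction on the length of $Q$ shows that
$$\mu_0^2(\cdot,c_0):CF_0((B,E),Q)\longrightarrow C(E,Q)\tag{3}$$
is a quasi-isomorphism.

Let $\mathcal G^i\subset C(E,Q)$ be spanned by the generators at critical points of index at least $i$. A local polygon from $q$ to $q'$ has energy $\epsilon(f(q')-f(q))+o(1)$. Therefore $\mathcal G^i$ is a subcomplex, and by Lemma 4.1
$$\mathcal G^i/\mathcal G^{i+1}=\bigoplus_{\operatorname{ind}q=i}\operatorname{Hom}(E_q,S_q(Q)).\tag{4}$$
The stalks $S_q(Q)$ inherit the grading. For example, $S_q((B,E))$ is $E_q$, placed in degree $\operatorname{ind}q$.

The *value at $p$* of a class in $H(C(E,Q))$, or in $H(C(E,Q)/\mathcal G^i)$ with $i\ge1$, is its image in
$$H(\mathcal G^0/\mathcal G^1)=\operatorname{Hom}(E_p,HS_p(Q)).$$

Put $Z_i=\pi^{-1}\{f\le i+\frac12\}$.

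**Proposition 5.1.** *Let $\epsilon$ be small, and then $\eta$ small. After a shift of the grading of $\mathbf L$, there are isomorphisms*
$$H^*S_q(\mathbf L)\cong H^{*-\operatorname{ind}q}(F_q),\qquad H^*(C(E,\mathbf L)/\mathcal G^{i+1})\cong H^*(Z_i;\pi^*E^\vee).$$
*Under them, taking the value at $p$ is restriction to $\operatorname{Hom}(E_p,H^*(F_p))$.*

*Proof.* Put $A=P\times B$. We use two results of Poźniak on the clean intersection $A\cap R=Z$; see [Po, §3.4], in particular Theorem 3.4.11 and its proof.

* Near $Z$, the pair $(A,R)$ is symplectomorphic to the zero section of $T^*A$ and the conormal bundle of $Z$.
* Let $g$ be a Morse function on $Z$ with a Morse–Smale metric. There are an extension $G$ of $g$, and an almost complex structure $J^1$ determined by an extension of the metric, with the following property. For small $\epsilon$, the chords and Floer strips of $(\epsilon G,J^1)$ near $Z$ are regular, and are exactly the critical points and gradient lines of $\epsilon g$.

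We use the sign convention in which the action of a constant chord is the value of the Hamiltonian.

Fix a small $\kappa>0$. Take $g$ within $\kappa$ of $f\circ\pi$ in $C^1$, and take the metric close to a fixed one. Changing variables by the flow that carries $B$ to $B'$, we can view $C(E,\mathbf L)$ as the local Floer complex of $(A,R)$ for a Hamiltonian $\epsilon H+O(\eta)$, where $H|_Z=f\circ\pi$. Take $\eta\ll\kappa\epsilon$.

Interpolate between these data and $(\epsilon G,J^1)$, linearly in the Hamiltonians. The proofs of Lemmas 3.1 and 3.2 apply to the interpolation. So the local continuation trajectories give mutually inverse homotopy equivalences between $C(E,\mathbf L)$ and the Morse cochain complex of $g$ with coefficients in $\pi^*E^\vee$. We normalize the grading so that they preserve degree.

As $\epsilon\to0$, all trajectories defining these maps and their homotopies have derivative tending to zero, and they approach $Z$ uniformly. On their images the two Hamiltonians therefore differ by $O(\kappa\epsilon)$. A trajectory from $x$ to $y$ thus satisfies
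$$0\le\iint|\partial_su|^2\le\mathcal A(y)-\mathcal A(x)+O(\kappa\epsilon).\tag{5}$$
In both complexes, a generator near $F_q$ has action $\epsilon\operatorname{ind}q+O(\kappa\epsilon)$. Hence the maps and homotopies preserve the filtration by $\operatorname{ind}q$.

It remains to show that on the graded pieces they respect the splitting (4). Choose disjoint balls $O_q\subset B$ about the critical points, and smaller concentric balls $O'_q$. Let $\Sigma$ be the closure of $\bigcup_q(O_q\setminus O_q')$.

Choose a vector field $\Xi$ on $A$, tangent to $Z$, with $\Xi(f\circ\pi)\ge2$ on $\pi^{-1}\Sigma$. In the cotangent model put $\ell(z,\xi)=\xi(\Xi(z))$. This function vanishes on both $A$ and $R$.

For small $\kappa$, every interpolating Hamiltonian $H_s$ satisfies
$$|d\ell(X_{H_s})|=|dH_s(X_\ell)|\ge\epsilon$$
on a neighbourhood of $\pi^{-1}\Sigma$ that is independent of $\epsilon$. If $u(s,0)$ projects into $\Sigma$, then the whole short path $u(s,\cdot)$ lies in this neighbourhood. Floer's equation gives
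$$0=\int_0^1d\ell(\partial_tu)\,dt=\int_0^1d\ell(X_{H_s})\,dt+\int_0^1d\ell(J\partial_su)\,dt .$$
So $\|\partial_su(s,\cdot)\|_{L^2}\ge c_1\epsilon$ for such $s$.

Suppose the $B$-component of $u(\cdot,0)$ crosses a shell of $\Sigma$. Since the paths $u(s,\cdot)$ are short, $\int\|\partial_su\|_{L^2}\,ds\ge c_2$ during the crossing. The trajectory then has energy at least $c_1c_2\epsilon$, where $c_1,c_2>0$ are independent of $\kappa$ and $\epsilon$. For small $\kappa$, (5) excludes this when $x$ and $y$ have the same filtration level.

Thus such trajectories have their $B$-boundary in a single ball $O_q$. On the graded pieces, our maps and homotopies are therefore direct sums of maps $\operatorname{Hom}(E_q,\cdot)$. Finally, the summand at $q$ of the graded Morse complex, with trivial coefficients and $i=\operatorname{ind}q$, computes
$$H^*(D^i\times F_q,\ \partial D^i\times F_q)=H^{*-i}(F_q).$$
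The quotient by filtration level $i+1$ computes the cohomology of $\{g\le i+\frac12\}\simeq Z_i$, compatibly with restriction. ∎

## 6. Proof of Theorem A

Choose a test object $\mathbf L'$ Hamiltonian isotopic to $\mathbf L$. Choose data as in Proposition 4.2 for $B'$ and $\mathbf L'$. Put $\mathbf B_k=(B,\mathcal H^k)$ and $b_k=\dim H^k(F)$.

We construct homogeneous complexes
$$\mathbf L=Q_0\subset Q_1\subset\dots\subset Q_{d+1},\qquad Q_{k+1}=\operatorname{Cone}(\mathbf B_k[-k]\to Q_k),$$
with two properties:

**(a$_k$)** $w(\mathbf B_j)=\lambda\,\mathrm{id}$ for $j<k$.

**(b$_k$)** For every $q\in\operatorname{Crit}f$, the group $H^nS_q(Q_k)$ vanishes for $n<k+\operatorname{ind}q$. For $n\ge k+\operatorname{ind}q$, the map $H^nS_q(\mathbf L)\to H^nS_q(Q_k)$ is an isomorphism.

For $k=0$ these hold by Proposition 5.1. Suppose they hold for $k$, and put $E=\mathcal H^k$.

**Step 1: a local cocycle.** By (4) and (b$_k$),
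$$H^n(\mathcal G^iC(E,Q_k))=0\qquad\text{for }n<k+i.\tag{6}$$
The set $\{f\le3/2\}$ is homotopy equivalent to a graph, so the Leray spectral sequence of $Z_1$ over it degenerates at the second page. The identity section of $E^\vee\otimes\mathcal H^k$ therefore lifts to $H^k(Z_1;\pi^*E^\vee)$.

By Proposition 5.1 and (b$_k$), this gives a class in $H^k(C(E,Q_k)/\mathcal G^2)$ whose value at $p$ is an isomorphism
$$\varphi:E_p\to H^kS_p(Q_k).$$
By (6), $H^{k+1}(\mathcal G^2)=0$, so the class lifts to $H^k(C(E,Q_k))$. By (3), there is a cocycle $y_0\in CF_0^k(\mathbf B_k,Q_k)$ such that $\mu_0^2(y_0,c_0)$ has value $\varphi$.

**Step 2: the disc potential.** By Lemma 3.3, the differential on $CF(\mathbf B_k,Q_k)$ is $D=\sum_r T^{r\tau}D_r$, with $D_r$ of degree $1-2r$. By (F1) and (a$_k$),
$$D^2y=T^\tau\, y\circ W,\qquad W=w(\mathbf B_k)+\lambda\,\mathrm{id}.$$
If $\tau=0$, then $W=0$. Otherwise, the coefficient of $T^\tau$ gives $y_0\circ W=D_0D_1y_0$, which is a coboundary. The map (3) commutes with parallel endomorphisms of $E$. Taking the value at $p$ gives $\varphi\circ W_p=0$. Hence $W=0$, which proves (a$_{k+1}$) and $D^2=0$.

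**Step 3: quantum corrections.** We seek a cocycle $y=\sum_r T^{r\tau}y_r$ with $|y_r|=k-2r$. The equations are
$$D_0y_r=\sum_{i=1}^rD_iy_{r-i}\qquad(r\ge1).$$
If the earlier equations hold, the right side is a $D_0$-cocycle, because $D^2=0$. Its degree is $k+1-2r<k$, so it is a coboundary by (3) and (6). Thus all the equations can be solved. The sum is finite because the complex is finite-dimensional.

Define $Q_{k+1}=\operatorname{Cone}(y)$. It is a homogeneous complex.

**Step 4: the stalk at $p$.** The complex $S_p(Q_{k+1})$ is the cone of a degree $k$ chain map
$$\sigma:S_p(\mathbf B_k)=E_p\to S_p(Q_k).$$
The map $\mu_0^2(y_0,\cdot):C(E,\mathbf B_k)\to C(E,Q_k)$ preserves $\mathcal G$, by the energy formula. On $\mathcal G^0/\mathcal G^1$ it is $\operatorname{Hom}(E_p,\sigma)$.

Applying this to $c_0$ shows that $\varphi$ factors through $[\sigma]:E_p\to H^kS_p(Q_k)$. So $[\sigma]$ is onto, and hence is an isomorphism by dimension. Consequently
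$$\dim HS_p(Q_{k+1})=\sum_{j>k}b_j.\tag{7}$$

**Step 5: the other stalks.** By Proposition 4.2, equation (7) holds with $p$ replaced by any critical point $q$. The quotient
$$\bar S=S_q(Q_{k+1})/S_q(\mathbf L)$$
has dimension $\sum_{j\le k}b_j$ and lies in degrees at most $k-1+\operatorname{ind}q$.

Consider the connecting map $H\bar S\to HS_q(\mathbf L)$. Its cokernel injects into $HS_q(Q_{k+1})$. Since $\dim HS_q(\mathbf L)=\sum_jb_j$, equation (7) shows that its rank is at least $\sum_{j\le k}b_j$. It is therefore injective.

Its image lies in $H^{\le k+\operatorname{ind}q}S_q(\mathbf L)$, which has exactly that dimension. So the image is this whole subspace. The long exact sequence now gives (b$_{k+1}$). This completes the induction and proves A(1).

**Proof of A(2).** Put $Q=Q_{d+1}$. By (7) and Proposition 4.2, all stalks of $Q$ for the test objects $\mathbf L'$ and $(B',\mathcal H^j)$ are acyclic. For these test objects $D^2=0$, by A(1).

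Let $\chi$ be a $\Bbbk$-linear contraction of $\partial$ in (2). Then $D\chi+\chi D$ is the identity plus terms of positive valuation. It is an invertible null-homotopic chain map, so $CF(\mathbf K,Q)$ is acyclic for each of these test objects $\mathbf K$.

By (F3), $HF(X,Q)=0$ for every term $X$ of $Q$. Hence $HF(Q,Q)=0$, so $Q\cong0$. By construction, $Q$ is the cone of a morphism $\mathbf C\to\mathbf L$ with $\mathbf C$ of the stated form. That morphism is therefore an isomorphism.

**Proof of A(3).** Use the given classes in Step 1, applying Proposition 5.1 with $i=\dim B$. Then $y_0$ lies in $CF_0^k(\mathbf B_k,\mathbf L)$.

Carry out Step 3 inside $CF(\mathbf B_k,\mathbf L)$. There $D_r=0$ for $0<2r<\nu$, so all obstructions have degree at most $k+1-\nu<0$. They vanish, because the cohomology of $CF_0(\mathbf B_k,\mathbf L)$ is $H^*(Z;\pi^*(\mathcal H^k)^\vee)$.

Thus $Q$ has no arrows between the $\mathbf B_k$, and $\mathbf C=\bigoplus_k\mathbf B_k=(B,\mathcal H)$. ∎

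## 7. Proof of Theorem B

Regard true boundary components as seams adjacent to patches labelled by a point. Then all quilted ends are cyclic.

**(1)** The rest of the cyclic sequence, transposed, is an object $\mathbf K$ of $\mathcal F_\lambda$. The Floer cohomology of the sequence is
$$HF(\mathbf K,\mathbf L)\cong HF(\mathbf K,\mathbf C).$$
Filter $CF(\mathbf K,\mathbf C)$ by the subcomplexes $\bigoplus_{j\le k}CF(\mathbf K,\mathbf B_j)$. This finite filtration gives the spectral sequence.

**(2)** Let $e_-$ and $e_+$ be the incoming and outgoing ends of the strip, and let $\mathbf K_-$ and $\mathbf K_+$ be the corresponding objects. Cut $\underline S$ along the boundary of a thin neighbourhood of the union of the strip and these two ends.

The inner piece is the quilted pair of pants defining the product
$$HF(\mathbf K_-,\mathbf L)\otimes HF(\mathbf K_+,\mathbf K_-)\to HF(\mathbf K_+,\mathbf L).$$
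The same cut of $\underline S'(\mathcal H^k)$ has the same outer piece. Its inner piece defines the product with $\mathbf B_k$ in place of $\mathbf L$.

Fix classes at the other incoming ends and linear functionals at the other outgoing ends. The outer piece then gives a class $[\beta]\in HF(\mathbf K_+,\mathbf K_-)$. By (F4), both $\Phi_{\underline S}$ and $\Phi_{\underline S'(\mathcal H^k)}$ become composition with $[\beta]$.

The isomorphism $\mathbf C\cong\mathbf L$ commutes with this composition, by associativity. The chain map
$$\mu^2(\cdot,\beta):CF(\mathbf K_-,\mathbf C)\to CF(\mathbf K_+,\mathbf C)$$
preserves the filtrations. On the $k$-th graded piece it is the untwisted product with $\beta$. Letting the classes and functionals run through bases gives the required morphism of spectral sequences.

**(3)** Put $\mathbf B=(B,\mathcal H)$, and let $Y\in HF(\mathbf B,\mathbf L)$ be an isomorphism. A *junction* is a puncture at which an $L_{02}$-seam turns into the pair of seams $L_{01},L_{12}$. At a junction we insert $Y$ or $Y^{-1}$, according to the cyclic order of the three seams.

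Two consecutive junctions cancel. Indeed, by (F4) they combine into the product $YY^{-1}$ or $Y^{-1}Y$. This product is the unit, and gluing in the quilted cap that defines the unit removes the puncture.

Define $\Psi_e$ by the quilted cylinder with one junction for each end of the strip that lies in $e$. By cancellation, the reverse cylinder gives its inverse. Glue these cylinders to the incoming ends of $\underline S'(\mathcal H)$, and the reverse cylinders to its outgoing ends. The result has exactly two consecutive junctions, and cancelling them gives $\underline S$. By (F4),
$$\Phi_{\underline S}=\bigotimes_{e\ \mathrm{outgoing}}\Psi_e^{-1}\circ\Phi_{\underline S'(\mathcal H)}\circ\bigotimes_{e\ \mathrm{incoming}}\Psi_e .\qquad∎$$

## 8. Sphere bundles and symplectic reduction

For a cycle $\alpha$ in $B$, let $\Pi(\alpha)\in CF(B,B)$ count discs with one end and a boundary marked point on $\alpha$. This is the Piunikhin–Salamon–Schwarz map [Al]. Its local part $\Pi_0$ is that map for the zero section of $T^*B$. Identifying cycles with their Poincaré duals, it induces an isomorphism $H^*(B)\cong H^*CF_0(B,B)$.

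**Proposition 8.1.** *Assume (C) and (H), and let $F$ be a mod 2 homology sphere of dimension $d\ge1$. Then $\mathbf L\cong\operatorname{Cone}(\delta:B\to B)$. If $\nu\ge d+2$, then $[\delta]=[\Pi(e)]$, where $e\in H^{d+1}(B;\Bbbk)$ is the Euler class of $\pi$.*

*Proof.* The first statement is A(2), since rank one local systems over $\mathbb F_2$ are trivial.

For the second, choose the Floer datum for $(B,B)$ close to a small Morse function, so that all its generators have nonnegative degree. Let $y_0\in CF_0^0(B,\mathbf L)$ be the first cocycle constructed in Section 6. It represents $1\in H^0(Z)$.

By (3) and (4), $CF_0(B,Q)$ is acyclic. Hence $[\delta_0]$ spans the kernel of
$$\mu_0^2(y_0,\cdot):H^{d+1}CF_0(B,B)\to H^{d+1}CF_0(B,\mathbf L).$$

By gluing, the operation $\mu^2_0(\cdot,\Pi_0(\alpha))$ is homotopic to the count of local strips whose $B$-boundary passes through $\alpha$ at a marked point. This operation commutes with continuation maps up to homotopy. For Poźniak's data it counts gradient lines in $Z$ through $\pi^{-1}\alpha$, so it is cup product with $\pi^*\alpha$.

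The displayed map is therefore $\pi^*$, whose kernel in this degree is spanned by $e$. Since $\Bbbk=\mathbb F_2$, we get
$$\delta_0=\Pi_0(e)+\mu^1_0z$$
for some $z$ of degree $d$. By Lemma 3.3 and its proof, the non-local corrections to $\delta_0$, $\Pi_0(e)$ and $\mu^1_0z$ have degree at most $d+1-\nu<0$. They vanish, so $\delta=\Pi(e)+\mu^1z$. ∎

**Corollary 8.2.** *Let $V\subset M_1$ be a coisotropic submanifold whose null foliation is a fibre bundle $\pi:V\to M_0$ with fibre $F$. Suppose that $V$ is admissible as a correspondence in $M_1^-\times M_0$, and let $N_V$ be the least Maslov index of a disc of positive area on it.*

1. *The sequence $(V^t,V)$ is an iterated cone of the objects $(\Delta_{M_0},\mathcal H^k)$.*
2. *If $F$ is a mod 2 homology $d$-sphere with $d\ge1$, there is an exact triangle*
$$\Delta_{M_0}\xrightarrow{\ \delta\ }\Delta_{M_0}\longrightarrow(V^t,V)\longrightarrow\Delta_{M_0}.$$
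*So for every admissible cyclic sequence $\underline K$ through $M_0$ whose Floer cohomology is defined, there is a long exact sequence*
$$\cdots\to HF(\underline K)\xrightarrow{\ \delta\ }HF(\underline K)\to HF(\underline K,V^t,V)\to\cdots .$$
*If $N_V\ge d+2$, then $\delta$ is the Euler class in $QH(M_0)\cong HF(\Delta_{M_0},\Delta_{M_0})$.*
3. *If $M_0$ and $M_1$ are simply connected, and $K,K'\subset M_0$ are admissible with $w(K)=w(K')$, then*
$$\dim_\Lambda HF(\pi^{-1}K,\pi^{-1}K')\le\dim H^*(F;\Bbbk)\cdot\dim_\Lambda HF(K,K').$$

*Proof.* The composition of $V^t$ and $V$ is clean, with $Z\cong V$ and $L_{02}=\Delta_{M_0}$. An annulus as in (H) unfolds to an annulus in $M_1^-\times M_0$ with both boundary circles on $V$. Cutting it along its constant path gives a disc on $V$. So (H) holds with $\nu=N_V$. Statements 1 and 2 now follow from Theorem A and Proposition 8.1.

For statement 3, the compositions $K\circ V^t$ and $V\circ K'$ are embedded, and they satisfy (H) by Lemma 2.1. The case $F=\mathrm{pt}$ of Theorem B(1) gives
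$$HF(\pi^{-1}K,\pi^{-1}K')\cong HF(K,V^t,V,K').$$
Now apply B(1) to $(V^t,V)$. The local systems $\mathcal H^k$ are trivial because $M_0$ is simply connected. ∎

When $\underline K$ is the graph of a symplectomorphism and $N_V\ge d+2$, statement 2 gives Perutz's Gysin sequence. In general it gives a quilted Gysin sequence of the kind conjectured in [WW2, §6], and a correspondence-level form of the cone description conjectured in [Pe, §1.4].
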